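\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\fa}{\mathfrak a}\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Killing frames and homogeneous Finsler spaces\\ of nonpositive flag curvature}
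\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a homogeneous Finsler space of nonpositive flag curvature carries a Riemannian metric of nonpositive sectional curvature which is invariant under all of its isometries. Hence the classification of Azencott and Wilson remains valid for arbitrary Finsler metrics, reversible or not. As an application, a simply connected space of this kind with unimodular isometry group is a Berwald space. We also give non-Berwald examples of every algebraic rank.
\end{abstract}

\section{Introduction}

The study of homogeneous Riemannian manifolds of nonpositive curvature goes back to S.~Kobayashi \cite{Ko} and J.~A.~Wolf \cite{Wo}. Such a manifold, if simply connected, is a solvable Lie group with a left invariant metric. E.~Heintze \cite{He} determined the groups which carry negative curvature. The groups which carry nonpositive curvature were classified by R.~Azencott and E.~Wilson \cite{AW1,AW2}, who called their Lie algebras NC algebras; see also \cite{Al}.

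In Finsler geometry, S.~Deng and Z.~Hou \cite{DH2} extended Kobayashi's theorem on simple connectivity, and M.~Xu \cite{Xu} proved that Heintze's classification holds for strictly negative flag curvature. Nonpositive flag curvature has been studied under extra assumptions on the S-curvature \cite{Sh,NT}. To our knowledge, the classification problem in the nonpositive case has remained open. Its difficulty is that the Riemannian theory extracts algebraic identities from planes of zero curvature by using one inner product, whereas in Finsler geometry the inner product changes with the flagpole.

The purpose of this paper is to solve this problem. Our main result, Theorem \ref{main}, states that \emph{every connected homogeneous Finsler space $(M,F)$ of nonpositive flag curvature admits a Riemannian metric of nonpositive sectional curvature which is invariant under the full isometry group of $F$}. So the coset spaces with invariant nonpositively curved Finsler metrics are exactly those of the Riemannian theory. In particular, a Lie group has a left invariant Finsler metric of this kind if and only if its Lie algebra is an NC algebra. The metric $F$ itself need not be Berwald.

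Our starting point is the method by which M.~Xu and S.~Deng \cite{XD} studied the S-curvature. A Killing frame reduces the geodesic spray to a vector field on a single Minkowski space, and the resulting formulas are evaluated where a suitable homogeneous function is extremal. We use such extremal points to produce homogeneous geodesics, along which the lengths of Killing vector fields are convex. This locates the roots and yields a flat. The finer algebraic conditions come from expanding solutions of the Hamilton--Jacobi equation to third order along that flat.

Section 2 collects the formulas we need. In Section 3 we reduce the problem to solvable groups. Sections 4 and 5 determine the structure of these groups. In Section 6 we construct the Riemannian metric and draw some consequences, and Section 7 contains examples.

\section{Preliminaries}

We refer to \cite{BCS} for Finsler geometry and to \cite{Kn} for Lie theory. A Finsler metric $F$ is smooth on $TM\setminus 0$ and positively homogeneous, and its fundamental tensor $g_y$ is positive definite. We denote the Cartan tensor by $C_y$ and the Riemann curvature by $R_y$. The flag curvature is nonpositive when $g_y(R_yv,v)\le0$ for all $y\ne0$ and all $v$.

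Along a geodesic $c$ we write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for $g_{\dot c}$ and its norm, and $D_t$ for the covariant derivative, which preserves $g_{\dot c}$. In nonpositive flag curvature every Jacobi field satisfies
\begin{equation}\label{convex}
\tfrac12(|J|^2)''=|D_tJ|^2-\langle R_{\dot c}J,J\rangle\ge|D_tJ|^2 .
\end{equation}
The covector $p=g_{\dot c}(\dot c,\cdot)$ follows the Hamiltonian flow of $\cH=\frac12F^{*2}$, and the fibre Hessian of $\cH$ at $p$ is $g_{\dot c}^{-1}$. Up to sign, the symplectic form on Jacobi fields is the Wronskian $\langle D_tJ_1,J_2\rangle-\langle J_1,D_tJ_2\rangle$. Killing vector fields $X_1,X_2$ restrict to Jacobi fields, with Wronskian $\pm p([X_1,X_2])$.

The isometry group $I(M,F)$ is a Lie group with compact isotropy subgroups \cite{DH1}. If it is transitive, then geodesics are defined on $\R$, and the norms of all the $g_y$ are uniformly equivalent to $F$. If, in addition, $M$ is simply connected and nonpositively curved, then $M$ is diffeomorphic to a Euclidean space and all geodesics minimize \cite[Chapter 9]{BCS}.

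The metric $F$ is \emph{Berwald} if its spray is quadratic. In that case the spray is that of a Riemannian metric \cite{Sz}. One may take the Binet--Legendre metric, which is invariant under $I(M,F)$ \cite{MT}. The two metrics have the same operators $R_y$, so one is nonpositively curved if and only if the other is.

Now let $F$ be a left invariant metric on a Lie group with Lie algebra $\fs$, and identify all tangent spaces with $\fs$ by left translations. The right invariant vector fields provide a Killing frame. The spray formula of \cite{XD}, in the notation of \cite{Hu}, says that the velocity $y$ of a geodesic satisfies
\begin{equation}\label{euler}
\dot y=-\eta(y),\quad g_y(\eta(y),v)=g_y(y,[v,y]);\qquad\text{equivalently, }\ \dot p=p\circ\ad y .
\end{equation}
Thus $\exp ty$ is a geodesic when $\eta(y)=0$. Put $N(y,x)=\frac12D\eta(y)x-\frac12[y,x]$. Then, by \cite{Hu},
\begin{gather}
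D_tx=\dot x+N(y,x)+[y,x],\label{cov}\\
2g_y(N(y,x),v)=p([v,x])+g_y([v,y],x)+g_y([x,y],v)-2C_y(x,v,\eta(y)).\label{N}
\end{gather}
A right invariant field satisfies $\dot x=[x,y]$, so its covariant derivative is $N(y,x)$.

\section{Killing vector fields and the Levi factor}

In this section $(M,F)$ is a simply connected homogeneous Finsler space of nonpositive flag curvature.

\begin{lemma}\label{bounded}
A Jacobi field which is bounded on $\R$ is parallel. If there is a nonzero Killing vector field of bounded length, then $F$ is Berwald.
\end{lemma}

\begin{proof}
The first assertion follows from (\ref{convex}). So a bounded Killing vector field $X$ is parallel along every geodesic. Near a point where $X\ne0$, choose coordinates with $X=\partial_{x^1}$. Parallelism says that the spray coefficients satisfy $\partial G^i/\partial y^1=0$. Hence $G^i(y^1,y')=G^i(1,y')$ for $y'\neq0$. The function $y'\mapsto G^i(1,y')$ is therefore positively homogeneous of degree two. It is also smooth at $0$, so it is a quadratic form. Since $M$ is homogeneous, the spray is quadratic everywhere.
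\end{proof}

Let $G=I(M,F)$, let $K$ be the isotropy group at a point $o$, and let $\fg,\fk$ be their Lie algebras. Let $\fr$ be the radical of $\fg$, let $\fl$ be any Levi factor, and let $\rho:\fg\to\fl$ be the projection along $\fr$. An element of $\fk$ with nilpotent adjoint operator is central, since that operator is also semisimple. Such an element therefore vanishes.

\begin{lemma}\label{levi}
There is a Cartan decomposition $\fl=\fk_L\oplus\fp_L$ with $\rho(\fk)=\rho(\fk\cap[\fg,\fg])=\fk_L$.
\end{lemma}

\begin{proof}
Since $K$ is compact, we can choose the decomposition so that $\rho(\fk)\subset\fk_L$. Since $M$ is contractible, $K_0$ is a maximal compact subgroup of the identity component $G_0$. The subalgebra $[\fk_L,\fk_L]$ generates a compact group, so it is conjugate into $\fk\cap[\fg,\fg]$. By comparing dimensions of semisimple subalgebras of $\fk_L$, we get $[\fk_L,\fk_L]\subset\rho(\fk\cap[\fg,\fg])$.

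It remains to treat an element $X$ of the center of $\fk_L$. Let $\mathcal O\subset[\fg,\fg]$ be the closure of $\Ad(G_0)X$. The adjoint operators of all elements of $\mathcal O$ are semisimple, with the same purely imaginary eigenvalues. The function $X'\mapsto F(X'_o)$ is proper on $\mathcal O$. Indeed, normalizing a divergent sequence on which it is bounded would give a nonzero ad-nilpotent element of $\fk$. Let $X'$ be a minimum point.

Suppose $X'_o\neq0$. The length of $X'$ is minimal at $o$, so $\exp(tX')o$ is a geodesic. Since $\Ad(\exp tX')$ is bounded, all Killing vector fields are bounded along this geodesic, hence parallel. Their Wronskians vanish, so $p([\fg,\fg])=0$. This contradicts $p(X')=F(X'_o)^2>0$.

Thus $X'\in\fk\cap[\fg,\fg]$. Semisimple orbits in $\fl$ are closed, so $\rho(X')$ is conjugate to $X$. By the polar decomposition, conjugate elements of $\fk_L$ are conjugate under the group generated by $\fk_L$. Hence $\rho(X')=X$.
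\end{proof}

The ideal $\fu=[\fg,\fr]$ consists of ad-nilpotent elements, so $\fu\cap\fk=0$. Take an Iwasawa decomposition $\fl=\fk_L\oplus\fa_L\oplus\fn_L$, and a complement $\fr'\supset\fu$ of $\fk\cap\fr$ in $\fr$. By Lemma \ref{levi},
\begin{equation}\label{solv}
\fs=\fa_L\oplus\fn_L\oplus\fr'
\end{equation}
is a solvable subalgebra complementary to $\fk$. The corresponding simply connected group $S$ acts isometrically with an open orbit, hence transitively. Since $M$ is simply connected, $S$ acts simply transitively, and $F$ is a left invariant metric on $S$.

\section{Homogeneous geodesics and the roots}

In Sections 4 and 5, $S$ is a simply connected solvable Lie group, and $F$ is a left invariant metric of nonpositive flag curvature which is \emph{not Berwald}. We put $\fn=[\fs,\fs]$. The \emph{roots} are the complex weights of $\fs$ on $\fn$; they vanish on $\fn$.

\begin{proposition}\label{half}
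There is $H_0\in\fs$ on which every root has positive real part.
\end{proposition}

\begin{proof}
Every root is a sum of weights of $\fn/[\fn,\fn]$. If the assertion fails, there are such weights $\lambda_i$, with distinct real parts, and numbers $c_i>0$ with
\[
\sum c_i=1,\qquad\sum c_i\,\mathrm{Re}\,\lambda_i=0 .
\]
Choose nonzero complex covectors $\theta_i$ on $\fn/[\fn,\fn]$ with $\theta_i\circ\ad z=\lambda_i(z)\theta_i$. Consider the space of all $p\in\fs^*$ with $p|_\fn=\sum\mathrm{Re}(a_i\theta_i)$, where $\theta_i$ and $a_i$ are taken real if $\lambda_i$ is real. This space is invariant under the coadjoint action, and so is the function $f(p)=\prod|a_i|^{c_i}$, which is homogeneous of degree one.

Let $p$ maximize $f$ subject to $F^*(p)=1$, and let $y=d\cH(p)$. Then $p$ minimizes $F^*$ both on its coadjoint orbit and among covectors with the same restriction to $\fn$. The first fact gives $\eta(y)=0$, and the second gives $y\in\fn$.

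We claim that $y$ lies in the center $\fz(\fn)$ of $\fn$. Otherwise, since $\ad y$ is nilpotent, there is $v\in\fn$ with $x=[v,y]\ne0$ and $[x,y]=0$. The Killing vector field $x$ is bounded along $\exp ty$, so $N(y,x)=0$. But $p$ vanishes on $[\fn,\fn]$, so (\ref{N}) gives $2g_y(N(y,x),v)=g_y(x,x)>0$. This proves the claim.

Write $y=\sum y_j$ according to the real generalized weight spaces of $\fz(\fn)$. None of these weights is purely imaginary, because a minimal ideal with such a weight would consist of bounded Killing vector fields, contrary to Lemma \ref{bounded}. Hence $\inf_{g\in S}F(\Ad(g^{-1})y_j)=0$. From
\[
d(e,\exp ty_j)\le d(e,g)+tF(\Ad(g^{-1})y_j)+d(g,e)
\]
and $\exp ty=\prod\exp ty_j$ we get $d(e,\exp ty)=o(t)$ as $t\to\infty$. This is impossible for a minimizing geodesic.
\end{proof}

The kernel $\fa$ of $\ad H_0$ is an abelian complement of $\fn$. All abelian complements are conjugate, since each is the centralizer of an element of $H_0+\fn=\Ad(\exp\fn)H_0$. The number $\dim\fa$ is the \emph{algebraic rank}.

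Let $\Sigma\subset\fa^*$ be the set of real parts of roots, rescaled so that $\alpha(H_0)=1$. For $\alpha\in\Sigma$, let $\fn_\alpha$ be the sum of the real generalized root spaces whose real parts are multiples of $\alpha$. Then $\fn=\bigoplus\fn_\alpha$, and each $\fn_\alpha$ is a subalgebra. For $\alpha\ne\beta$, the space $[\fn_\alpha,\fn_\beta]$ lies in the sum of the $\fn_\gamma$ with $\gamma$ strictly between $\alpha$ and $\beta$.

\begin{lemma}\label{flat}
If $\dim\fa\ge2$, the complement $\fa$ can be chosen so that $g_H(H,\fn)=0$ for all nonzero $H\in\fa$.
\end{lemma}

\begin{proof}
For $0\ne z\in\fs/\fn$, let $y=\sigma(z)$ be the shortest vector in the coset $z$. It is characterized by $g_y(y,\fn)=0$. Hence $\sigma$ is smooth, $\eta(y)=0$, and the image of $d\sigma$ is the $g_y$-orthogonal complement of $\fn$.

Suppose no root vanishes on $z$. Then $\ker\ad y$ is an abelian complement of $\fn$. Each $x\in\ker\ad y$ is parallel along $\exp ty$, so (\ref{N}) shows that $x$ is orthogonal to $[\fs,y]=\fn$. Thus the image of $d\sigma$ is $\ker\ad y$. Differentiating $[\sigma,d\sigma]=0$ gives $[y,d^2\sigma]=0$. As $d^2\sigma$ has values in $\fn$, it vanishes. Such $z$ are dense in the connected set $(\fs/\fn)\setminus0$, so $\sigma$ is linear. Take $\fa$ to be its image.
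\end{proof}

\section{The Hamilton--Jacobi equation along a flat}

Until Theorem \ref{structure} we assume $\dim\fa\ge2$, with $\fa$ as in Lemma \ref{flat} and $H_0\in\fa$. On $\fs^*=\fa^*\oplus\fn^*$ we then have, for $\pi\ne0$,
\begin{equation}\label{taylor}
\cH(\pi,\xi)=h(\pi)+\tfrac12Q(\xi,\xi)+c(\xi)+O(|\xi|^4).
\end{equation}
Here $Q$ is positive definite, $c$ is a cubic form, and both depend on $\pi$. We identify bilinear forms with linear maps.

We write $H=dh(\pi)$ and $A=A_H=\ad H|_\fn$. The map $\pi\mapsto H$ is a diffeomorphism from $\fa^*\setminus0$ onto $\fa\setminus0$. We call $\pi$ \emph{regular} if $\alpha(H)\ne0$ for all $\alpha\in\Sigma$. A subscript $\zeta\in\fa^*$ denotes the derivative with respect to $\pi$ in the direction $\zeta$, and $H'=h''\zeta$ is the corresponding derivative of $H$.

Use the coordinates $\exp x\exp\nu$ on $S$, with $x\in\fa$ and $\nu\in\fn$. A function $b=\pi(x)+u(\nu)$ has left trivialized differential
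\begin{equation}\label{db}
db=\bigl(\pi-du([\,\cdot\,,\nu]),\ du\circ(1+\tfrac12\ad\nu+O(|\nu|^2))\bigr).
\end{equation}
Take $u=\frac12W(\nu,\nu)+T(\nu)$, where $T$ is a cubic form. Put $P=QW-A$, and let $\cP f=df(P\nu)$ for functions $f$ on $\fn$. By (\ref{taylor}) and (\ref{db}), the terms of degrees two and three in $\cH(db)-h(\pi)$ vanish exactly when
\begin{gather}
WA+A^*W=WQW,\label{riccati}\\
\cP T+\tfrac12W(\nu,[\nu,QW\nu])+c(W\nu)=0.\label{cubic}
\end{gather}

Suppose that $W$ and $T$ depend smoothly on $\pi$ in an open set, and that (\ref{riccati}) holds. The method of characteristics solves $\partial_tb_t+\cH(db_t)=0$, $b_0=b$, for small $t$ and $\nu$. By invariance under $\exp\fa$, the solution has the form
\[
b_t=\pi(x)-th(\pi)+u_t(\nu).
\]
Since $\exp tH$ is a characteristic, $u_t$ has vanishing $1$-jet at $0$. Its Taylor coefficients of degrees two and three satisfy ordinary differential equations in $t$, whose stationary points are given by (\ref{riccati}) and (\ref{cubic}). Therefore $u_t=u+O(|\nu|^3)$, and $u_t=u+O(|\nu|^4)$ if (\ref{cubic}) holds.

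The characteristic starting at $(0,\nu)$ is a geodesic with $\nu(t)=e^{tP}\nu+O(|\nu|^2)$. Along it we consider the covector field $\omega^\zeta=d(b_t)_\zeta$. All error terms in this section are smooth and may be differentiated in $t$ and $\pi$.

\begin{lemma}\label{HJ}
\begin{enumerate}
\item[(a)] Suppose the real parts of all eigenvalues of $P$ have the same sign $\epsilon=\pm1$. Then $\epsilon W_{\zeta\zeta}\ge0$. If, moreover, $W$ is linear in $\pi$, then $D_t\omega^\zeta=O(|\nu|^2)$ at $t=0$.
\item[(b)] Suppose $W$ is linear in $\pi$, (\ref{cubic}) holds, and $D_t\omega^\zeta=O(|\nu|^2)$ at $t=0$. Then $\cP^3T_{\zeta\zeta}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiate the Hamilton--Jacobi equation with respect to $\pi$. The first derivative shows that $(b_t)_\zeta$ is constant along characteristics. The second gives
\begin{equation}\label{gram}
|\omega^\zeta|^2=h''(\zeta,\zeta)-\frac{d}{dt}\bigl[(u_t)_{\zeta\zeta}(\nu(t))\bigr].
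\end{equation}
The variations through characteristics form a Lagrangian space of Jacobi fields. They satisfy $D_tJ=UJ$, where $U$ is symmetric and $D_tU+U^2+R=0$. For each such field, $\omega^\zeta(J)$ is constant. So the vector field $w$ dual to $\omega^\zeta$ satisfies $D_tw=-Uw$, and consequently
\begin{equation}\label{dual}
\langle Rw,w\rangle=\tfrac12(|w|^2)''-3|D_tw|^2 .
\end{equation}
Under the assumptions of (b), formulas (\ref{gram}) and (\ref{dual}) give
\[
0\ge\langle Rw,w\rangle=-\tfrac12\cP^3T_{\zeta\zeta}(\nu)+O(|\nu|^4).
\]
A cubic form which does not change sign is zero. This proves (b).

For (a), given $\kappa\in\fn$, let $J$ be the Jacobi field in our Lagrangian space with $d\nu(J(0))=\kappa$ and $\omega^{\zeta'}(J)=\zeta'(H')$ for all $\zeta'\in\fa^*$. Write $O_j$ for terms of order at least $j$ in $(\nu,\kappa)$. The $\fa$-component of $J(0)$ is $H'-(\partial_\pi W)(\nu,\kappa)+O_3$, and its $\fn$-component is $\kappa+[H',\nu]+O_2$. The $\pi\pi$, $\pi\xi$ and $\xi\xi$ blocks of the Hessian of $\cH$ at $db$ are
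\[
h''\bigl(\pi-W(\nu,[\,\cdot\,,\nu])\bigr)+\tfrac12(\partial_\pi^2Q)(W\nu,W\nu)+O_3,\qquad(\partial_\pi Q)W\nu+O_2,\qquad Q+O_1 .
\]
Hence $|J(0)|^2=h''(\zeta,\zeta)+q(\nu,\kappa)+O_3$, where the quadratic form $q$ involves only the $2$-jet of $u$. That jet does not depend on time, so
\[
|J(t)|^2=h''(\zeta,\zeta)+q(e^{tP}\nu,e^{tP}\kappa)+O_3 .
\]
Apply (\ref{convex}) at $t=0$ for all $(\nu,\kappa)$. It follows that $t\mapsto q(e^{tP}\nu,e^{tP}\kappa)$ is convex on $\R$. This function tends to $0$ as $\epsilon t\to-\infty$, so $q\ge0$.

Now choose $\kappa=\kappa(\nu)=\kappa_1\nu+O(|\nu|^2)$ so as to minimize $|J(0)|$. The minimum of $|J(0)|^2$ is the value at $H'$ of the inverse Gram matrix of the covectors $\omega^{\zeta'}$. Regarding $W_{\zeta\zeta}$ as a quadratic function, we obtain from (\ref{gram})
\[
\tfrac12\cP W_{\zeta\zeta}(\nu)=q(\nu,\kappa_1\nu)\ge0 .
\]
Integration along $e^{tP}\nu$ gives $\epsilon W_{\zeta\zeta}\ge0$.

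If $W$ is linear in $\pi$, then $q(\nu,\kappa_1\nu)=0$ and $J(0)=w(0)+O(|\nu|^3)$. The convex function above then vanishes on a half-line ending at $t=0$. So (\ref{convex}) gives $|D_tJ(0)|^2=O(|\nu|^3)$, and by smoothness $D_tJ(0)=O(|\nu|^2)$. Since $D_tJ=UJ$ and $D_tw=-Uw$, the last assertion of (a) follows.
\end{proof}

We first use the lemma to determine $Q$. For a symmetric form $Z$ on $\fn^*$, put $\cL_HZ=A_HZ+ZA_H^*$. These operators commute with each other, and $\cL_{H_0}$ is invertible.

\begin{proposition}\label{second}
There are pairwise independent vectors $v_\alpha\in\fa$ and inner products $W_\alpha$ on $\fn_\alpha$ with the following properties.
\begin{enumerate}
\item[(a)] $\pi(v_\alpha)$ and $\alpha(H)$ always have the same sign.
\item[(b)] Let $\pi$ be regular and put $\lambda_\alpha=\zeta(v_\alpha)/\pi(v_\alpha)$. Along the geodesic with initial covector $(\pi,\xi)$, the covector field $(\zeta,\sum\lambda_\alpha\xi_\alpha(t))$ has covariant derivative $O(|\xi|^2)$ at $t=0$.
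\item[(c)] For every $\pi\ne0$, the form $W=\sum\pi(v_\alpha)W_\alpha$ satisfies $QW=A+A^\dagger$, where $\dagger$ denotes the adjoint with respect to $\bigoplus W_\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\fn^\pm$ be the sum of the $\fn_\alpha$ with $\pm\alpha(H)>0$. Define
\[
W^+(\nu,\nu)=\max_{\xi\in(\fn^+)^*}\Bigl(2\xi(\nu)-\int_0^\infty Q(e^{-tA^*}\xi,e^{-tA^*}\xi)\,dt\Bigr).
\]
The integral is a positive definite form $Z^+$ on $(\fn^+)^*$ with $\cL_HZ^+=Q|_{(\fn^+)^*}$, and $W^+$ is its inverse, extended by zero. Hence $W^+$ solves (\ref{riccati}), and it is positively homogeneous of degree one in $\pi$. For regular $\pi$, the operator $P$ equals $-A$ on $\fn^-$. On $\fn/\fn^-$ it is conjugate to $A^*|_{(\fn^+)^*}$, since $W^+P=A^*W^+$. So Lemma \ref{HJ}(a) applies, and $\pi\mapsto W^+(\nu,\nu)$ is locally convex on the regular set.

We claim that this function is convex on all of $\fa^*$. Fix $\pi_0\ne0$. Restricting the maximum to the space $(\fn^+)^*$ belonging to $\pi_0$ gives a smooth function near $\pi_0$ which touches $W^+(\nu,\nu)$ from below at $\pi_0$. If $\pi_j\to\pi_0$, the maximizers are bounded. By Fatou's lemma their limit points have finite integral at $\pi_0$, so they lie in that same space, and $W^+(\nu,\nu)$ is upper semicontinuous at $\pi_0$. Thus it is continuous.

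The nonregular covectors form finitely many smooth hypersurfaces. Almost every line avoids $0$ and meets these hypersurfaces in a discrete set. On such a line the lower support functions exclude concave corners, so our function is convex there. The claim follows by continuity.

In the same way, $\fn^-$ gives a solution $W^-\le0$ of (\ref{riccati}) which is concave in $\pi$.

\emph{Step 2.} For $0\ne\nu\in\fn_\alpha$, the zero set of $W^+(\nu,\nu)$ is $\{\pi:\alpha(H)\le0\}$. So this cone is convex. Using $W^-$, we see that $\{\pi:\alpha(H)\ge0\}$ is convex too. The two cones are therefore complementary half-spaces, which gives $v_\alpha$ and (a). Distinct elements of $\Sigma$ have distinct kernels, so the $v_\alpha$ are pairwise independent.

A convex, positively homogeneous function which vanishes on a hyperplane is invariant under translations along it. Hence $W^+|_{\fn_\alpha}=\pi(v_\alpha)W_\alpha^+$ on the half-space $\pi(v_\alpha)>0$, for a fixed inner product $W_\alpha^+$. Let $\nu\in\fn_\alpha$ and $\nu'\in\fn_\beta$, with $\beta\ne\alpha$. On this half-space,
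\[
2sW^+(\nu,\nu')+s^2W^+(\nu',\nu')
\]
is convex for every real $s$. So $W^+(\nu,\nu')$ is affine there. It vanishes where $\pi(v_\beta)<0$, and hence everywhere. The same argument applies to $W^-$, and we obtain
\[
W^\pm=\sum_{\pm\alpha(H)>0}\pi(v_\alpha)W_\alpha^\pm .
\]

\emph{Step 3.} Near a regular $\pi$, both $W^\pm$ are linear. For these solutions we have $\xi=W^\pm\nu+O(|\nu|^2)$ and $\omega^\zeta=(\zeta,\sum\lambda_\alpha\xi_\alpha)+O(|\nu|^2)$. By Lemma \ref{HJ}(a), the covariant derivative in (b) vanishes at $\xi=0$, and its linear part vanishes on $(\fn^+)^*$ and on $(\fn^-)^*$. This proves (b).

\emph{Step 4.} By (\ref{cov}), the constant covector $(\zeta,0)$ has covariant derivative $-\frac12d(\zeta\circ\eta)$. So (b) shows that $d(\zeta\circ\eta)=O(|\xi|^2)$ when $\zeta(v_\alpha)=0$ and $\xi\in\fn_\alpha^*$. On the other hand, (\ref{euler}) gives $\dot\xi=A^*\xi+O(|\xi|^2)$ and $\dot\pi(H')=-\xi(A_{H'}Q\xi)+O(|\xi|^3)$. Therefore
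\[
\zeta\circ\eta=-\frac d{dt}\cH_\zeta=\tfrac12(\cL_{H'}Q-\cL_HQ_\zeta)(\xi,\xi)+O(|\xi|^3).
\]
On the dense open set of regular $\pi$ where $\cL_H$ is invertible, put $Z=\cL_H^{-1}Q$. Then $\cL_{H'}Q-\cL_HQ_\zeta=-\cL_H^2Z_\zeta$. So for $\alpha\ne\beta$, the block of $Z$ on $\fn_\alpha^*\times\fn_\beta^*$ has zero derivative along $v_\alpha^\perp$ and along $v_\beta^\perp$. These hyperplanes span $\fa^*$, and $Z$ is homogeneous of degree $-1$. Hence the block is zero, and $Q$ is block diagonal for all $\pi$.

Now (\ref{riccati}) reads
\[
\pi(v_\alpha)\,Q|_{\fn_\alpha^*}=\cL_H\bigl((W_\alpha^\pm)^{-1}\bigr)\qquad\text{for }\pm\alpha(H)>0 .
\]
The left side is smooth across $\ker\alpha\setminus0$, so the two linear functions of $H$ on the right coincide. Evaluation at $H_0$ gives $W_\alpha^+=W_\alpha^-=:W_\alpha$, and (c) follows.
\end{proof}

By (a) and (c), $A_H$ is skew on $\fn_\alpha$ whenever $\alpha(H)=0$. So there is a symmetric operator $B$ on $\fn$, preserving each $\fn_\alpha$, with
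\begin{equation}\label{B}
A_H+A_H^\dagger=2\alpha(H)B\quad\text{on }\fn_\alpha .
\end{equation}For $H\in\ker\alpha$, the operator $A_H|_{\fn_\alpha}$ commutes with all $A_{H'}$ and with their adjoints, hence with $B$.

We turn to the terms of third order. Denote the $\fn_\gamma$-component of a bracket by $[\cdot,\cdot]_\gamma$.

\begin{proposition}\label{third}
If $\alpha\ne\beta$ and $[\fn_\alpha,\fn_\beta]_\gamma\ne0$, there is a constant $k$ such that $[BX,Y]_\gamma=k[X,BY]_\gamma$ for all $X\in\fn_\alpha$ and $Y\in\fn_\beta$.
\end{proposition}

\begin{proof}
Take $W$ as in Proposition \ref{second}(c), so that $P=A^\dagger$. The determinant of $\cP$ on cubic forms is a polynomial in $H$ which is nonzero at $H_0$. The regular covectors at which it does not vanish form a dense open set with finitely many components. On this set (\ref{cubic}) has a unique solution $T$, homogeneous of degree one in $\pi$. Proposition \ref{second}(b) and Lemma \ref{HJ}(b) give $T_{\zeta\zeta}=0$. So $T$ is linear in $\pi$ on each component.

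Let $T'$ and $T''$ be the linear functions belonging to two components with a common boundary point $\pi_0\ne0$. The last two terms of (\ref{cubic}) are smooth in $\pi$. Hence $\cP(T'-T'')$ vanishes to infinite order at $\pi_0$, and so does $(\det\cP)(T'-T'')$. Since $\det\cP$ has finite order at $\pi_0$, we get $T'=T''$. By connectedness of $\fa^*\setminus0$, a single linear function $T$ solves (\ref{cubic}) for all $\pi\neq0$.

Let $\tau_\pi(X,Y,Z)$ be the part of $T(X+Y+Z)$ which is trilinear in $X\in\fn_\alpha$, $Y\in\fn_\beta$ and $Z\in\fn_\gamma$. Put
\[
s=W_\gamma(Z,[X,Y]_\gamma),\quad s_1=W_\gamma(Z,[BX,Y]_\gamma),\quad s_2=W_\gamma(Z,[X,BY]_\gamma).
\]
Since $A$ is a derivation, (\ref{B}) gives
\begin{equation}\label{Ps}
\cP s=2\alpha(H)s_1+2\beta(H)s_2 .
\end{equation}
The trilinear part of $c(W\nu)$ contains the factor $\pi(v_\alpha)\pi(v_\beta)\pi(v_\gamma)$. Also, $\gamma$ lies strictly between $\alpha$ and $\beta$, so $[\fn_\beta,\fn_\gamma]_\alpha=[\fn_\alpha,\fn_\gamma]_\beta=0$. Whenever that factor vanishes, (\ref{cubic}) therefore implies
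\begin{equation}\label{wall}
\cP\tau_\pi+\pi(v_\gamma)\bigl(\beta(H)s_2-\alpha(H)s_1\bigr)=0 .
\end{equation}

Suppose $\alpha(H)=0$ and $\beta(H)\ne0$. Then $\gamma(H)$ has the sign of $\beta(H)$, so $\cP$ is invertible on these trilinear forms. By (\ref{Ps}) and (\ref{wall}), $\tau_\pi=-\frac12\pi(v_\gamma)s$ on $v_\alpha^\perp$. Likewise $\tau_\pi=\frac12\pi(v_\gamma)s$ on $v_\beta^\perp$. By linearity, $\tau_\pi=\pi(v)s$ for all $\pi$, where
\[
v\in(-\tfrac12v_\gamma+\R v_\alpha)\cap(\tfrac12v_\gamma+\R v_\beta).
\]
Since the three vectors are pairwise independent, $v\notin\R v_\gamma$. Choose $\pi\in v_\gamma^\perp$ with $\pi(v)\ne0$ and $\pi(v_\alpha)\ne0$. Then (\ref{wall}) gives $\cP s=0$, and the assertion follows from (\ref{Ps}).
\end{proof}

Define the $\fa$-invariant subspace
\[
\fn_\alpha^0=\{X\in\fn_\alpha:[X,\fn_\beta]=0\text{ for all }\beta\ne\alpha\}.
\]
By Proposition \ref{third}, it is invariant under $B$, hence under all $A_H^\dagger$. So its $W_\alpha$-orthogonal complement $\fn_\alpha^1$ in $\fn_\alpha$ is invariant under $\fa$ and $B$.

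For $\beta\ne\alpha$, choose $H$ with $\alpha(H)=1$ and $\beta(H)=0$. Apply the derivation $A_H$ to the identity in Proposition \ref{third}. Since $A_H$ commutes with $B$ on $\fn_\beta$, we obtain
\[
[(A_HB-BA_H)X,Y]_\gamma=0\qquad(X\in\fn_\alpha,\ Y\in\fn_\beta).
\]
On $\fn_\alpha$, the commutator $[A_H,B]$ depends only on $\alpha(H)$. Thus it maps $\fn_\alpha$ into $\fn_\alpha^0$, and so it vanishes on $\fn_\alpha^1$. By (\ref{B}), every $A_H$ is normal on $\fn_\alpha^1$, hence semisimple there.

This establishes the following theorem. In algebraic rank one, (N2) and (N3) hold trivially.

\begin{theorem}\label{structure}
Let $S$ be a simply connected solvable Lie group with a left invariant non-Berwald metric of nonpositive flag curvature. Then $\fs=\fa\oplus\fn$, with $\fn=[\fs,\fs]$ and $\fa$ abelian, and the following conditions hold.
\begin{enumerate}
\item[(N1)] All roots have positive real part on some $H_0\in\fa$.
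\item[(N2)] For each $\alpha\in\Sigma$, $\ker\alpha$ acts semisimply on $\fn_\alpha$.
\item[(N3)] For each $\alpha\in\Sigma$, $\fn_\alpha^0$ has an $\fa$-invariant complement in $\fn_\alpha$ on which $\fa$ acts semisimply.
\end{enumerate}
\end{theorem}

These conditions do not depend on the choice of $\fa$. They are the conditions found by Azencott and Wilson \cite{AW1} in the Riemannian case, for algebras without purely imaginary roots.

\section{The invariant Riemannian metric}

We can now prove our main result. The device of shortening one direction in order to dominate the curvature comes from \cite{He,AW1}. We give the details, because the metric must be invariant under every isometry of $F$.

\begin{theorem}\label{main}
Let $(M,F)$ be a connected homogeneous Finsler space of nonpositive flag curvature. Then $M$ has a Riemannian metric of nonpositive sectional curvature which is invariant under $I(M,F)$.
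\end{theorem}

\begin{proof}
A metric on the universal cover which is invariant under all isometries of $F$ descends to the required metric. So assume that $M$ is simply connected. The Berwald case was dealt with in Section 2, so assume also that $F$ is not Berwald. We use the notation of Section 3. Theorem \ref{structure} applies to every algebra $\fs$ of the form (\ref{solv}).

\emph{Step 1. A $K$-invariant decomposition of $\fg$.} The ideal $\fu$ of $\fs$ splits under $\ad H_0$ as $(\fu\cap\fa)\oplus(\fu\cap\fn)$. An element of $\fu\cap\fa$ is ad-nilpotent, so it is central in $\fs$ by (N2). It then vanishes by Lemma \ref{bounded}. Thus $\fu\subset\fn$.

On an irreducible subquotient of the $\fg$-module $\fu$, the ideal $[\fg,\fr]$ acts trivially. By Schur's lemma, the eigenvalues of an element of $\fr$ on such a subquotient have a common real part, which is determined by the trace. Hence the elements of $\fr$ whose eigenvalues on $\fu$ all have positive real part form a convex $K$-invariant set. This set contains the $\fr$-component of $H_0$, since $\fl$ acts with trace zero. By averaging, it contains a $K$-fixed element $H_1$.

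Let $\fq=\ker\ad H_1$. Then $\fg=\fq\oplus\fu$, and $\fq$ is a $K$-invariant reductive subalgebra containing $\fk$. Write $\fq=\fl\oplus\fz$, with $\fl$ a Levi factor and $\fz$ the center. Since $\fq\cap[\fg,\fg]=\fl$, Lemma \ref{levi} gives $\fk=\fk_L\oplus(\fk\cap\fz)$. Choose a $K$-invariant complement $\fz'$ of $\fk\cap\fz$ in $\fz$, and replace $H_1$ by its $\fz'$-component. With $\fp=\fp_L\oplus\fz'$ we have
\[
\fg=\fk\oplus\fp\oplus\fu,\qquad[\fp,\fp]\subset\fk .
\]
If $\fu=0$, this is a symmetric pair. Its canonical connection is torsion free, and its parallel translations preserve $F$, so $F$ is Berwald. Therefore
\begin{equation}\label{trace}
\fu\ne0\quad\text{and}\quad\tr\ad H_1>0 .
\end{equation}
From now on we take $\fa=\fa_L\oplus\fz'$ and $\fn=\fn_L\oplus\fu$.

\emph{Step 2. An inner product on $\fu$.} For $H\in\fz'$, let $\ad H|_\fu=\Delta_H+I_H+E_H$ be the decomposition into real semisimple, imaginary semisimple and nilpotent parts. These are derivations which depend linearly on $H$ and commute with each other and with $\fq$.

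Decompose $\fu=[\fp_L,\fu]\oplus\bigoplus\fu_\alpha$, where $\fu_\alpha$ is the centralizer of $\fp_L$ in $\fu\cap\fn_\alpha$. Here $\alpha$ runs through the elements of $\Sigma$ with $\fu_\alpha\ne0$. We rescale them so that $\alpha(H_1)=1$, and extend them by zero on $\fp_L$.

The $\fl$-module $[\fp_L,\fu]$ is generated by root spaces whose real parts are nonzero on $\fa_L$. On such a space, any $H\in\fz'$ can be moved into the kernel of the real part by adding an element of $\fa_L$, and this does not change $E_H$. So (N2) gives $E_H=0$ on $[\fp_L,\fu]$. It also gives $E_H=\alpha(H)E$ on $\fu_\alpha$, where $E=E_{H_1}$.

Let $\fu^0_\alpha$ consist of the elements of $\fu_\alpha$ which commute with $[\fp_L,\fu]$ and with all $\fu_\beta$, $\beta\ne\alpha$. Put $\fu^0=\bigoplus\fu_\alpha^0$. An element of $\fn_\alpha^0$ is annihilated by $\fa_L\oplus\fn_L$, hence by $\fp_L$, by $\mathfrak{sl}_2$-theory. It follows that $\fn_\alpha^0\subset\fu_\alpha^0$. So (N3) gives $\fu=\fu^0+\ker E$.

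Choose an inner product on $\fu$ which is invariant under $K$, and for which $I_H$ is skew while $\Delta_H$ and $\ad\fp_L$ are symmetric. To obtain one, average a Hermitian product over the compact group generated by $K$, $\exp(i\ad\fp_L)$ and the closures of $\exp I_{\fz'}$ and $\exp(i\Delta_{\fz'})$.

Let $\fu^1$ be the orthogonal complement of $\fu^0\cap\ker E$ in $\ker E$. Modify the inner product by declaring $\fu^0\perp\fu^1$. Next rescale the successive orthogonal differences of the flag $\ker(E^j|_{\fu^0})$, so that $\|E\|$ becomes as small as we please. Both changes preserve the properties above.

Superscripts $s$ and $a$ will denote symmetric and skew parts. For $H\in\fp$ write $\ad H|_\fu=B_H+\Omega_H$, with $B_H$ symmetric and $\Omega_H$ skew. Put $E_H=0$ for $H\in\fp_L$. For small $\|E\|$ we have:
\begin{itemize}
\item $B_{H_1}$ is positive definite, and $B_H=\alpha(H)B_{H_1}$ on $\fu_\alpha$;
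\item $[B_H,B_{H'}]=\ad[H,H']$ on $\fu$;
\item $[B_H,\Omega_H]$ equals $\alpha(H)^2[E^s,E^a]$ on $\fu_\alpha$, and vanishes on $[\fp_L,\fu]$;
\item $B_H+E_H^a$ is a derivation of $\fu$.
\end{itemize}

\emph{Step 3. The curvature.} Give $\fp_L$ the Killing form of $\fl$. Give $\fz'$ a $K$-invariant inner product, rescaled along $\R H_1$ so that $|H_1|=1/t$. Make $\fp_L$, $\fz'$ and $\fu$ orthogonal. This defines a $G$-invariant Riemannian metric on $M$, with curvature tensor $\bar R$.

The orbits of $\exp\fu$ are the fibres of a Riemannian submersion. Its horizontal distribution is integrable, and its horizontal leaves are totally geodesic symmetric spaces. The shape operator of a fibre in the direction $H\in\fp$ is $-B_H$, and the normal bundle of a fibre is flat.

Let $v=H+X$ and $w=H'+Y$, with $H,H'\in\fp$ and $X,Y\in\fu$. Put
\[
V=B_HY-B_{H'}X,\qquad V'_\alpha=\alpha(H)Y_\alpha-\alpha(H')X_\alpha=B_{H_1}^{-1}V_\alpha ,
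\]
where a subscript $\alpha$ denotes the $\fu_\alpha$-component. We sort the terms of $\langle\bar R(v,w)w,v\rangle$ by their degree in $(H,H')$. Below, $C$ and $c$ are positive constants independent of $t$.

The term of degree four is $-|[H,H']|^2$, measured by the negative of the Killing form of $\fl$. The term of degree three vanishes.

Along $\exp(rH)o$, the Killing vector fields from $\fu$ are $e^{-r\ad H}X$. So the Jacobi operator of $H$ on $\fu$ is $-(B_H^2+[B_H,\Omega_H])$. By polarization, the Bianchi identity and the Ricci equation, the term of degree two is
\[
-|V|^2-\sum\langle[E^s,E^a]V'_\alpha,V'_\alpha\rangle
\]
plus a universal multiple of $\langle[B_H,B_{H'}]X,Y\rangle$. The operator $[B_H,B_{H'}]=\ad[H,H']$ is skew. So for small $\|E\|$ this term is at most
\[
-\tfrac12|V|^2+C\,|[H,H']|\,|X\wedge Y| .
\]

For the term of degree one, let $\nabla$ be the Levi-Civita connection of the fibre. The Codazzi equation and the Koszul formula give
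\[
\pm\langle\bar R(X,Y)Y,H\rangle=\langle(\nabla_XB_H)Y-(\nabla_YB_H)X,Y\rangle=\Phi(B_HY;X,Y)-\langle\delta_H(X,Y),Y\rangle,
\]
where
\begin{align*}
2\Phi(Z;X,Y)&=\langle[Z,X],Y\rangle-\langle[Z,Y],X\rangle-\langle Z,[X,Y]\rangle,\\
\delta_H(X,Y)&=B_H[X,Y]-[B_HX,Y]-[X,B_HY].
\end{align*}
In $\delta_H$ we may replace $B_H$ by $-E_H^a$. The operator $E^a$ vanishes on $\fu^1$ and preserves each $\fu_\alpha^0$. So the definition of $\fu^0_\alpha$ shows that $\delta_H=\sum\alpha(H)\delta_\alpha$, where $\delta_\alpha$ is skew and takes values in $\fu_\alpha$. Hence the term of degree one is
\[
\pm2\Bigl(\Phi(V;X,Y)-\sum\langle\delta_\alpha(X,Y),V'_\alpha\rangle\Bigr)\le C\,|V|\,|X\wedge Y| .
\]

Finally, by the Gauss equation and the positivity of $B_{H_1}$, the term of degree zero is at most $(C-ct^2)|X\wedge Y|^2$. Adding these estimates, we find for large $t$ that
\begin{equation}\label{estimate}
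\langle\bar R(v,w)w,v\rangle\le-\tfrac14\bigl(|[H,H']|^2+|V|^2+|X\wedge Y|^2\bigr)\le0 .
\end{equation}
This proves the theorem.
\end{proof}

Combining Theorem \ref{main} with the Riemannian classification \cite{AW1}, we obtain the following answer to our problem.

\begin{corollary}
A connected coset space $G/K$ admits a $G$-invariant Finsler metric of nonpositive flag curvature if and only if it admits a $G$-invariant Riemannian metric of nonpositive sectional curvature. A connected Lie group admits a left invariant Finsler metric of nonpositive flag curvature if and only if its Lie algebra is an NC algebra.
\end{corollary}

The proof also has a consequence for $F$ itself.

\begin{corollary}
A simply connected homogeneous Finsler space of nonpositive flag curvature is Berwald if its isometry group is unimodular. This holds, in particular, if it covers a Finsler manifold of finite volume.
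\end{corollary}

\begin{proof}
By (\ref{trace}), the isometry group of a non-Berwald space is not unimodular. A Lie group which contains a lattice is unimodular.
\end{proof}

\section{Non-Berwald examples}

We conclude by showing that Theorem \ref{main} does not reduce to the Berwald case, whatever the algebraic rank.

\begin{proposition}
Let $\fs=\fa\oplus\fn$, with $\fa$ abelian and $\fn=[\fs,\fs]\ne0$, satisfy (N1)--(N3). Suppose that $\Sigma$ spans $\fa^*$. Then $S$ has a left invariant non-Berwald metric of nonpositive flag curvature.
\end{proposition}

\begin{proof}
Steps 2 and 3 of the proof of Theorem \ref{main} apply with $\fl=\fk=0$, $\fu=\fn$ and $H_1=H_0$. They give a Riemannian metric $F_0$ satisfying (\ref{estimate}).

Choose $X\in\fn$ with all components $X_\alpha\ne0$. The bound (\ref{estimate}) for the plane spanned by $X$ and $H'+Y$ vanishes only if $Y\in\R X$ and $B_{H'}X=0$. The latter condition forces $H'=0$. So all flags with pole $X$ have negative curvature. Therefore a sufficiently $C^4$-small perturbation $F$ of $F_0$, supported in a narrow cone around $X$, still has nonpositive flag curvature.

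The spray vector field of $F_0$ does not vanish at $X$, because $\langle[H_1,X],X\rangle>0$. So we may take the cone so narrow that every flow line starting in it leaves it. If $F$ were Berwald, its spray would equal that of $F_0$, since the two are quadratic and agree on an open set. Then $F/F_0$ would be constant along the flow lines, and hence $F=F_0$.
\end{proof}

For example, the proposition applies to $\R^r\ltimes\R^r$ with the standard diagonal action, for every $r\geq1$.

Condition (N3) is a real restriction. Let $\fn$ be the tensor product of the Heisenberg algebra $[X,Y]=Z$ with $\R[\varepsilon]/(\varepsilon^2)$. Let $(a,b)\in\R^2$ act on $X,Y,Z$ by $(1+\varepsilon)\,\mathrm{diag}(a,b,a+b)$. The algebra $\R^2\ltimes\fn$ satisfies (N1) and (N2) but not (N3), so it is not an NC algebra. Its group therefore has no left invariant Finsler metric of nonpositive flag curvature.

\end{document}
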